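\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Act}{\mathcal{A}ct}
\newcommand{\WA}{\mathcal{WA}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Map}{\mathbb{A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hofib}{\mathit{hofib}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{notat}[defi]{Notation}

\title{A short proof of the relative double delooping\\ for operads under the monoid actions operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

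\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Ducoulombier's theorem that the two semi-totalizations attached to an operad under the operad of monoid actions form, up to weak equivalence, an explicit algebra over the Swiss-cheese operad $\mathcal{SC}_2$. All the deloopings come from one fact: an associahedron deformation retracts onto its boundary with an open facet removed. The theorem of Dwyer--Hess and Turchin is not assumed, and is proved along the way.
\end{abstract}

\section*{Introduction}

A map from the associative operad $As$ to a non-symmetric operad $P$ turns the components of $P$ into a cosimplicial space, and McClure and Smith \cite{MS} show that an operad equivalent to the little squares acts on its totalization. When $P(0)\simeq P(1)\simeq\ast$, Dwyer and Hess \cite{DH} and Turchin \cite{T} identify this totalization as a double loop space. In the form of \cite[Part 1]{T}, the result reads
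\[
sTot(P)\simeq\Omega^2 Operad^h(As_{>0}\,;\,P).
\]
Dwyer and Hess argue with monoids and bimodules in model categories, while Turchin builds comparison maps on subdivided polytopes. Batanin and De Leger \cite{BDL} and De Leger \cite{DL1} later derived the result from cofinality theorems for polynomial monads; see \cite{DL2} for a recent continuation in higher dimensions.

Ducoulombier \cite[Theorem 6.2]{D1} proves a relative version. An operad $O$ with colours $\{o\,;\,c\}$, equipped with a map from the operad $\Act$ of monoid actions, determines two semi-cosimplicial spaces $O_c$ and $O_o$. If $O(0\,;\,c)\simeq O(1\,;\,c)\simeq O(1\,;\,o)\simeq\ast$, then $(sTot(O_c)\,;\,sTot(O_o))$ is weakly equivalent to
\[
\Big(\Omega^2 Operad^h(As_{>0}\,;\,O_c)\;;\;\Omega^2\big(Operad^h(As_{>0}\,;\,O_c)\,;\,Operad^h_{\{o\,;\,c\}}(\Act_{>0}\,;\,O)\big)\Big),
\]
which is an algebra over Voronov's Swiss-cheese operad $\mathcal{SC}_2$ \cite{V}. His proof takes the first component from \cite{T}. For the second one, it sets up model categories of bimodules, compares several towers of fibrations, and adapts Turchin's subdivisions to two colours. The analogue for the little cubes operads in \cite{D2} also goes through resolutions of bimodules.

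We prove both components without bimodules, subdivisions or cofinality. Consider the space of pairs $(m\,;\,f)$, where $m$ is an $A_\infty$-structure in $O$ and $f$ is an $A_\infty$-map from $m$ to the given strict structure, equal to the identity in arity one. In arity $n$, the map $f$ is defined on the associahedron $K_{n+1}$, and $m$ is just its restriction to one facet. That facet carries no constraint, so the space of pairs is weakly contractible. In the open colour, the fiber of $(m\,;\,f)\mapsto m$ is \emph{homeomorphic} to the subspace of $sTot(O_o)$ normalized in degree zero. This deloops $sTot(O_o)$. The closed component is a special case of the open one, and its second delooping is the same contractibility statement read in a mirror.

Several ingredients are borrowed. Stasheff \cite{S2} parametrizes $A_\infty$-maps into a monoid by $K_{n+1}$, and Hoefel, Livernet and Stasheff \cite{HLS} study $A_\infty$-actions. That $f$ can be chosen freely and then determines $m$ is familiar for $A_\infty$-algebras (see e.g.\ \cite{P}), and is akin to the transfer of structures of Boardman and Vogt \cite{BV}. Related fiber sequences for moduli spaces of algebra structures are due to Rezk \cite{R} and to Klein and Tilson \cite{KT}. The count of dimensions which predicts the delooping is Turchin's \cite[Section 1]{T}. The projection from the associahedron to the simplex comes from the theory of compactified configuration spaces \cite{Si,LTV}. Finally, the auxiliary operad of Construction \ref{X} is taken from \cite[Section 5]{D1}, where quotients of associahedra already serve to resolve a bimodule. Our contribution is to assemble these into a path fibration which replaces all the comparison maps.

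\begin{plan}
Section 1 fixes the notation and describes the spaces of derived maps by means of associahedra. It recalls the classical description of their faces, which is all we use beyond elementary homotopy theory and the definition of derived maps. Section 2 constructs the contractible spaces of pairs and deloops the open part. Section 3 deduces the main theorem, Theorem \ref{main}, and shows in addition that the equivalences respect the maps from the closed to the open component.
\end{plan}

\begin{conv}
We work with compactly generated Hausdorff spaces, non-symmetric operads and Serre fibrations. We write $Top(U\,;\,V)$ for the mapping space, and $U\simeq\ast$ when $U$ is weakly contractible. A pointed map $g:U\to V$ comes with natural inclusions
\begin{equation}\label{hofib}
g^{-1}(\ast)\longrightarrow \hofib(g)\longleftarrow\Omega V.
\end{equation}
The first is a weak equivalence if $g$ is a fibration, and the second is one if $U\simeq\ast$. We put $\Omega^2(V\,;\,U)=\Omega\,\hofib(g)$. As in \cite{D1}, a weak equivalence of pairs concerns the underlying spaces; no Swiss-cheese action on the semi-totalizations is given in advance. Statements of \cite{D1} are numbered as in its arXiv version of October 2014.
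\end{conv}

\section{Operads under the monoid actions operad}

In this section we introduce the spaces on the two sides of the main theorem. Each of them is a space of sequences of maps defined on polytopes, in which every map is prescribed on the boundary by the earlier ones.

\subsection{The two semi-cosimplicial spaces}

\begin{notat}
For an $\{o\,;\,c\}$-operad $O$, the spaces $O(n\,;\,c)=O(c,\ldots,c;c)$ and $O(n\,;\,o)=O(c,\ldots,c,o;o)$ are those of operations with $n$ inputs. The other components play no role. The units are $id_c$ and $id_o$, and $a(b_1,b_2)$ stands for $(a\circ_2 b_2)\circ_1 b_1$.
\end{notat}

\begin{defi}
The operad $\Act$ has one point in each of $\Act(n\,;\,c)$, $n\geq0$, and $\Act(n\,;\,o)$, $n\geq1$, and is empty otherwise. Removing the operation of arity zero gives $\Act_{>0}$. Their closed parts are $As$ and $As_{>0}$.

From now on $O$ is endowed with a map of operads $\eta:\Act\to O$, whose value in $O(n\,;\,s)$ is denoted by $\mu_{n;s}$. We set $O_c^n=O(n\,;\,c)$ and $O_o^n=O(n+1\,;\,o)$ for $n\geq0$. For $s\in\{o,c\}$ and $z\in O_s^n$, the cofaces are
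\[
d^0z=\mu_{2;s}\circ_2z,\qquad d^iz=z\circ_i\mu_{2;c}\quad(1\leq i\leq n),\qquad
d^{n+1}z=\begin{cases}\mu_{2;c}\circ_1z&\text{if } s=c,\\ z\circ_{n+1}\mu_{2;o}&\text{if } s=o.\end{cases}
\]
The formula $h(z)=\mu_{2;o}\circ_1z$ defines a semi-cosimplicial map $h:O_c\to O_o$. We also write $O_c$ for the closed part of $O$ viewed as an operad.
\end{defi}

\begin{defi}
Let $\Delta^n=\{0=t_0\leq t_1\leq\cdots\leq t_n\leq t_{n+1}=1\}$, the coface $d^i$ repeating $t_i$. The \emph{semi-totalization} $sTot(Y)$ of a semi-cosimplicial space $Y$ is the space of sequences $g_n:\Delta^n\to Y^n$ such that $g_n\circ d^i=d^i\circ g_{n-1}$. We denote by $sTot_\ast(O_o)$ the subspace of $sTot(O_o)$ on which $g_0=id_o$.
\end{defi}

\subsection{The associahedra}

\begin{defi}
Let $K_1$ be a point. For $n\geq2$, let $K_n$ be the closure in $[0,1]^{\binom n3}$ of the set of configurations $t_1<\cdots<t_n$ in $\mathbb{R}$, taken modulo translations and dilations and embedded by the ratios
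\[
r_{jkl}=\frac{t_k-t_j}{t_l-t_j},\qquad j<k<l.
\]
These spaces form an operad $K$. The composite $x\circ_iy$ replaces the $i$-th point of $x$ by a block of points forming an infinitesimal copy of $y$. Its coordinate $r_{jkl}$ is that of $y$ if the three indices lie in the block. It is $0$ if only $j,k$ do, and $1$ if only $k,l$ do. Otherwise it is the coordinate of $x$ obtained by shrinking the block to one point.
\end{defi}

We use the following classical description. See \cite{Si} and \cite[Section 4.2]{LTV} for this model of Stasheff's complexes \cite{S1}, and \cite{L} for their convex realization.

\begin{thm}\label{assoc}
For $n\geq2$, the space $K_n$ is homeomorphic to a convex polytope of dimension $n-2$, whose interior consists of the configurations of distinct points. Its faces correspond to the planar rooted trees with $n$ leaves in which each vertex has at least two inputs, inclusion of faces corresponding to contraction of inner edges. Composition along a tree is a homeomorphism from $\prod_vK_{|v|}$ onto the corresponding face, where $|v|$ is the number of inputs of the vertex $v$.
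\end{thm}

Thus the facets of $K_n$ are the sets $K_p\circ_iK_q$ with $p,q\geq2$ and $p+q-1=n$. Two distinct facets are either disjoint or meet in a face indexed by a tree with three vertices. Maps given on some facets therefore glue as soon as they agree on these faces.

Number the points of $K_{n+2}$ from $0$ to $n+1$, and define
\[
\pi:K_{n+2}\longrightarrow\Delta^n,\qquad \pi=(r_{0,1,n+1},\ldots,r_{0,n,n+1}).
\]
This map is a bijection between the interiors. By compactness it is onto, hence a quotient map. The formula for the compositions gives
\begin{equation}\label{pi}
\pi(x\circ_iy)=(d^i)^{q-1}\pi(x)\qquad\text{for } x\in K_{k+2},\ y\in K_q,\ 0\leq i\leq k+1.
\end{equation}
In particular $\pi$ sends the boundary to the boundary.

\subsection{The spaces of derived maps}

Let $\KK$ be the $\{o\,;\,c\}$-operad with $\KK(n\,;\,c)=\KK(n\,;\,o)=K_n$ for $n\geq1$, empty otherwise, and with the compositions of $K$. It is isomorphic to the Boardman--Vogt resolution $\WA$ \cite{BV,BM}, the cofibrant replacement of $\Act_{>0}$ used in \cite{D1}. Indeed, $\WA(n\,;\,s)$ is the space of planar trees as above with inner edges of lengths in $[0,1]$, where edges of length $0$ are contracted and composition creates an edge of length $1$. For $n\geq3$, rescaling the lengths presents it as the cone on the union of the images of the non-trivial compositions, and these images are glued in the same way as the facets of $K_n$. So an isomorphism in arities less than $n$ extends radially to arity $n$.

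\begin{defi}
The \emph{spaces of derived maps} $Operad^h_{\{o\,;\,c\}}(\Act_{>0}\,;\,O)$ and $Operad^h(As_{>0}\,;\,O_c)$ are the spaces of operad maps
\[
\Map(O)=Operad_{\{o\,;\,c\}}(\KK\,;\,O)\qquad\text{and}\qquad \Map_c(O)=Operad(K\,;\,O_c).
\]
They are pointed by the \emph{constant family}, whose value in arity $n$ and colour $s$ is $\mu_{n;s}$. We denote by $\pr_O:\Map(O)\to\Map_c(O)$ the restriction to the closed part, and by $F(O)$ its fiber over the base point.
\end{defi}

\begin{lmm}\label{tower}
Let $Z_0\leftarrow Z_1\leftarrow\cdots$ be a tower of spaces of the form
\[
Z_k=\big\{(z,u)\in Z_{k-1}\times Top(P_k\,;\,Y_k)\ \big|\ u_{|Q_k}=b_k(z)\big\},
\]
where $(P_k,Q_k)$ is a finite $CW$-pair and $b_k:Z_{k-1}\to Top(Q_k\,;\,Y_k)$ is continuous. Then $\lim_k Z_k\to Z_0$ is a fibration. It is acyclic if each $P_k$ deformation retracts onto $Q_k$.
\end{lmm}

\begin{proof}
The map $Z_k\to Z_{k-1}$ is a pullback of the restriction $Top(P_k\,;\,Y_k)\to Top(Q_k\,;\,Y_k)$. This restriction is a fibration, and is acyclic under the additional hypothesis. Fibrations and acyclic fibrations are characterized by right lifting properties, so they are stable under pullbacks and limits of towers.
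\end{proof}

The lemma has two immediate applications. First, $\pr_O$ is a fibration: the maps $K_n\to O(n\,;\,o)$ are chosen by increasing $n$, and their values on the facets are prescribed, compatibly by the operad axioms. Second, $sTot(Y)\to Y^0$ is a fibration, since $g_n$ is prescribed on $\partial\Delta^n$ by $g_{n-1}$, compatibly by the cosimplicial relations. Hence
\begin{equation}\label{norm}
sTot_\ast(O_o)\hookrightarrow sTot(O_o)\quad\text{is a weak equivalence if } O(1\,;\,o)\simeq\ast.
\end{equation}

\section{Double delooping of the open part}

In this section no component of $O$ is assumed to be contractible. We exhibit $sTot_\ast(O_o)$ as the fiber of a fibration over $F(O)$ whose total space is weakly contractible.

\begin{defi}\label{E}
For $n\geq1$, let $L_n$ be the space $K_{n+1}$ with its inputs numbered $0,\ldots,n$, and let $e$ be the unique point of $L_1$. For $s\in\{o,c\}$, consider families of maps
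\[
m_s:K_n\to O(n\,;\,s)\qquad\text{and}\qquad f_s:L_n\to O(n\,;\,s),\qquad n\geq1,
\]
which take the value $id_s$ for $n=1$ and satisfy
\begin{align}
m_s(x\circ_iy)&=m_s(x)\circ_im_{s_i}(y)&&\text{for } x\in K_p,\ y\in K_q,\ 1\leq i\leq p,\tag{A}\\
f_s(x\circ_iy)&=f_s(x)\circ_im_{s_i}(y)&&\text{for } x\in L_p,\ y\in K_q,\ 1\leq i\leq p,\tag{B}\\
f_s(x\circ_0y)&=\mu_{2;s}\big(f_c(y),f_s(x)\big)&&\text{for } x\in L_p,\ y\in L_q.\tag{C}
\end{align}
Here $s_i$ is the colour of the $i$-th input, that is, $s_i=c$ for $i<p$ and $s_p=s$.
\begin{itemize}
\item $E_c(O)$ is the space of solutions $(m_c\,;\,f_c)$ for $s=c$. It involves only the closed part, and makes sense for any uncoloured operad under $As$.
\item $E_o(O)$ is the space of solutions $(m_o\,;\,f_o)$ for $s=o$, where $m_c$ and $f_c$ are both taken to be the constant family.
\end{itemize}
Constant families solve (A)--(C), and they provide the base points. Since (A) says that $m$ is a map of operads, there is a pointed map
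\[
\rho:E_o(O)\longrightarrow F(O),\qquad (m_o\,;\,f_o)\mapsto m_o.
\]
\end{defi}

\begin{thm}\label{open}
The spaces $sTot_\ast(O_o)$ and $\Omega^2\big(\Map_c(O)\,;\,\Map(O)\big)$ are joined by a zigzag of weak equivalences, natural in the operad $O$ under $\Act$.
\end{thm}

\begin{proof}
We show below that $E_o(O)\simeq\ast$ (Proposition \ref{contractible}) and that $\rho$ is a fibration with fiber $sTot_\ast(O_o)$ (Proposition \ref{fiber}). Since $\pr_O$ is also a fibration, the inclusions \eqref{hofib} give natural weak equivalences
\[
sTot_\ast(O_o)\cong\rho^{-1}(\ast)\longrightarrow \hofib(\rho)\longleftarrow\Omega F(O)\longrightarrow\Omega\,\hofib(\pr_O).\qedhere
\]
\end{proof}

\begin{notat}
For $n\geq2$, each facet of $L_n$ is the subject of exactly one equation (B) or (C). We call $e\circ_1K_n$ the \emph{free facet}, and write $\Lambda_n$ for the union of the other ones. The equation on the free facet is
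\begin{equation}\label{free}
f_s(e\circ_1y)=m_s(y),\qquad y\in K_n.
\end{equation}
The right-hand sides of the equations on the other facets involve only arities less than $n$.
\end{notat}

\begin{lmm}\label{glue}
Let $(m_s\,;\,f_s)$ be a solution in arities less than $n$. The right-hand sides of \textup{(B)} and \textup{(C)} define a map $\Lambda_n\to O(n\,;\,s)$. If $m_s$ is also given in arity $n$ and satisfies \textup{(A)}, they define a map $\partial L_n\to O(n\,;\,s)$. Both maps depend continuously on the data.
\end{lmm}

\begin{proof}
We compare the two values prescribed on a face whose tree has three vertices, omitting the colours of $m$ and $f$. There are three cases, according to the number of vertices on the path from the leaf $0$ to the root.
\begin{itemize}
\item \emph{One vertex}, labelled $x$, the other two being labelled $y$ and $z$. By (A), (B) and the operad axioms, both values are the composite of $f(x)$, $m(y)$ and $m(z)$ along the tree. Equation (A) is needed in arity $n$ only when one of the two facets is the free one.
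\item \emph{Two vertices}. The point is $(x\circ_0y)\circ_jz$ with $j\geq1$. By (B), (C) and the operad axioms, both values are $\mu_{2;s}(f(y),f(x))\circ_jm(z)$.
\item \emph{Three vertices}. The point is $(x\circ_0y)\circ_0z=x\circ_0(y\circ_0z)$. By (C), the two values are
\[
\mu_{2;s}\big(f(z),\mu_{2;s}(f(y),f(x))\big)\qquad\text{and}\qquad\mu_{2;s}\big(\mu_{2;c}(f(z),f(y)),f(x)\big).
\]
They agree because $\mu_{2;s}\circ_2\mu_{2;s}=\mu_{3;s}=\mu_{2;s}\circ_1\mu_{2;c}$.
\end{itemize}
Continuity in the data can be checked on each of the finitely many closed facets, where it is clear.
\end{proof}

\begin{pro}\label{contractible}
The spaces $E_c(O)$ and $E_o(O)$ are weakly contractible.
\end{pro}

\begin{proof}
Fix $s$, and let $Z_n$ be the space of solutions in arities at most $n$. Then $Z_1$ is a point and $E_s(O)=\lim_nZ_n$. We claim that lifting a point of $Z_{n-1}$ to $Z_n$ amounts to extending to $L_n$ the map on $\Lambda_n$ given by Lemma \ref{glue}.

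Every lift provides such an extension $f_s$. Conversely, given an extension, equation \eqref{free} determines $m_s$ on $K_n$, and then (B) and (C) hold on all the facets. Equation (A) follows: for $x\in K_p$ and $y\in K_q$ with $p,q\geq2$ and $p+q-1=n$,
\[
m_s(x\circ_iy)=f_s\big((e\circ_1x)\circ_iy\big)=f_s(e\circ_1x)\circ_im_{s_i}(y)=m_s(x)\circ_im_{s_i}(y).
\]
This proves the claim. Now $L_n$ deformation retracts onto $\Lambda_n$: view it as a convex polytope, and project away from a point lying just outside the middle of the free facet. By Lemma \ref{tower}, the map $E_s(O)\to Z_1$ is an acyclic fibration.
\end{proof}

\begin{pro}\label{fiber}
The map $\rho$ is a fibration, and composition with $\pi$ is a homeomorphism from $sTot_\ast(O_o)$ onto its fiber over the base point.
\end{pro}

\begin{proof}
Once $m_o$ is given in all arities, the maps $f_o:L_n\to O(n\,;\,o)$ are chosen by increasing $n\geq 2$, with the boundary values of Lemma \ref{glue}. So $\rho$ is a fibration by Lemma \ref{tower}.

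Suppose now that $m_o$ is the constant family, and write $u_n:K_{n+2}\to O_o^n$ for the restriction of $f_o$ to $L_{n+1}$. Then $u_0=id_o$. For $z\in O_o^k$ and $1\leq i\leq k$, one has
\[
(d^0)^{q-1}z=\mu_{2;o}(\mu_{q-1;c},z),\qquad (d^i)^{q-1}z=z\circ_i\mu_{q;c},\qquad (d^{k+1})^{q-1}z=z\circ_{k+1}\mu_{q;o}.
\]
Hence (B) and (C) merge into the single equation
\begin{equation}\label{u}
u_{k+q-1}(x\circ_iy)=(d^i)^{q-1}u_k(x)\qquad\text{for } x\in K_{k+2},\ y\in K_q,\ q\geq2,\ 0\leq i\leq k+1.
\end{equation}
By \eqref{pi}, the family $(g_n\circ\pi)$ solves \eqref{u} for every $g\in sTot_\ast(O_o)$. The map $g\mapsto g\circ\pi$ is an embedding, because $\pi$ is a surjection of compact Hausdorff spaces.

To see that it is onto, let $u$ be a point of the fiber. Put $g_0=id_o$, and assume that $u_k=g_k\circ\pi$ for $k<n$, where the maps $g_k$ commute with the cofaces. Let $b:\partial\Delta^n\to O_o^n$ be given by $b\circ d^i=d^i\circ g_{n-1}$. On a facet of $K_{n+2}$, equations \eqref{u} and \eqref{pi} yield
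\[
u_n(x\circ_iy)=(d^i)^{q-1}g_k(\pi(x))=d^i\,g_{n-1}\big((d^i)^{q-2}\pi(x)\big)=b\big(\pi(x\circ_iy)\big).
\]
So $u_n=b\circ\pi$ on the boundary. As $\pi$ is bijective between the interiors and preserves the boundary, $u_n$ is constant on the fibers of $\pi$. It therefore descends to a continuous map $g_n:\Delta^n\to O_o^n$. This map extends $b$, which completes the induction.
\end{proof}

\section{Double delooping of the pair}

We now realize $O_c$ as the open part of another operad $X$, to which Theorem \ref{open} applies. The remaining point is that $\Map(X)$ is weakly contractible, and this is Proposition \ref{contractible} again.

\begin{const}[{\cite[Section 5]{D1}}]\label{X}
Let $X$ be given by
\[
X(n\,;\,c)=X(n+1\,;\,o)=O(n\,;\,c)\qquad\text{for } n\geq0,
\]
and empty otherwise. Compositions at closed inputs are those of $O_c$. The composition at the open input is $(a,b)\mapsto\mu_{2;c}(a,b)$, and the open unit is $\mu_{0;c}$. The operad axioms follow from those of $O_c$ and from the fact that $\mu_{2;c}$ is associative with unit $\mu_{0;c}$. The elements $\mu_{n;c}$, placed in $X(n\,;\,c)$ and in $X(n+1\,;\,o)$, define a map $\Act\to X$.

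The two extreme cofaces of $X_o$ are $z\mapsto\mu_{2;c}(id_c,z)$ and $z\mapsto\mu_{2;c}(z,id_c)$. Thus $X_o=O_c$ as semi-cosimplicial spaces. Moreover $X(1\,;\,o)=O(0\,;\,c)$ and $\Map_c(X)=\Map_c(O)$.

Let $\phi:X\to O$ be the identity on the closed part and $h$ on the open part. It is a map of operads under $\Act$, because
\[
h(a\circ_ib)=h(a)\circ_ib,\qquad h\big(\mu_{2;c}(a,b)\big)=h(a)\circ_{p+1}h(b),\qquad h(\mu_{n;c})=\mu_{n+1;o}
\]
for $a\in O(p\,;\,c)$, $b\in O(q\,;\,c)$ and $1\leq i\leq p$.
\end{const}

\begin{pro}\label{mirror}
If $O(1\,;\,c)\simeq\ast$, then $\Map(X)\simeq\ast$.
\end{pro}

\begin{proof}
A point of $\Map(X)$ consists of an operad map $m:K\to O_c$ and of maps $v:K_{n+1}\to O(n\,;\,c)$, $n\geq1$, such that for $x\in K_{p+1}$ with $p\geq 1$ and $y\in K_q$ with $q\geq2$,
\begin{equation}\label{v}
v(x\circ_iy)=v(x)\circ_im(y)\quad(1\leq i\leq p),\qquad v(x\circ_{p+1}y)=\mu_{2;c}\big(v(x),v(y)\big).
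\end{equation}
Evaluation of $v$ at the point $K_2$ is a fibration $\Map(X)\to O(1\,;\,c)$. This follows from Lemma \ref{tower}, the other components being chosen by increasing arity in $\KK$. As the base is weakly contractible, it suffices to treat the fiber over $id_c$.

Let $O_c^{rev}$ be the operad with the same spaces as $O_c$ and with $a\circ_i^{rev}b=a\circ_{p+1-i}b$ for $a$ of arity $p$. The elements $\mu_{n;c}$ make it an operad under $As$, whose product is $(a,b)\mapsto\mu_{2;c}(b,a)$. The reflection of $\mathbb{R}$ induces involutions $x\mapsto\bar x$ of the associahedra, with $\overline{x\circ_iy}=\bar x\circ_{p+1-i}\bar y$ for $x\in K_p$. Put
\[
m_c(x)=m(\bar x)\qquad\text{and}\qquad f_c(x)=v(\bar x).
\]
The reflection takes the input $i$ of $L_p$ to the input $p+1-i$ of $K_{p+1}$. So the condition that $m$ be an operad map and the two equations \eqref{v} become exactly (A), (B) and (C) in $O_c^{rev}$. The fiber over $id_c$ is therefore homeomorphic to $E_c(O_c^{rev})$, which is weakly contractible by Proposition \ref{contractible}.
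\end{proof}

\begin{thm}\label{main}
Let $\eta:\Act\to O$ be a map of $\{o\,;\,c\}$-operads, and suppose that $O(0\,;\,c)$, $O(1\,;\,c)$ and $O(1\,;\,o)$ are weakly contractible. Then $\big(sTot(O_c)\,;\,sTot(O_o)\big)$ is weakly equivalent to the $\mathcal{SC}_2$-space
\[
\Big(\Omega^2 Operad^h(As_{>0}\,;\,O_c)\;;\;\Omega^2\big(Operad^h(As_{>0}\,;\,O_c)\,;\,Operad^h_{\{o\,;\,c\}}(\Act_{>0}\,;\,O)\big)\Big).
\]
Under this equivalence, $sTot(h)$ corresponds to the canonical map from the double loop space to the relative double loop space.
\end{thm}

\begin{proof}
Consider the diagram
\[
\xymatrix@C=1.1cm{
sTot(O_c)\ar[d]_{sTot(h)} & sTot_\ast(X_o)\ar[l]\ar[d]_{\phi}\ar@{<~>}[r] & \Omega\,\hofib(\pr_X)\ar[d]_{\phi} & \Omega^2\Map_c(O)\ar[l]\ar[d]\\
sTot(O_o) & sTot_\ast(O_o)\ar[l]\ar@{<~>}[r] & \Omega\,\hofib(\pr_O) & \Omega^2\big(\Map_c(O)\,;\,\Map(O)\big).\ar@{=}[l]
}
\]
The wavy arrows are the zigzags of Theorem \ref{open}, which commute with $\phi$ by naturality. The left square commutes because $\phi$ is $h$ on the open part. The right square is obtained by looping the second inclusion of \eqref{hofib}, and it commutes because $\phi$ is the identity on the closed part.

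The two horizontal arrows on the left are weak equivalences by \eqref{norm}, since $X(1\,;\,o)=O(0\,;\,c)$ and $O(1\,;\,o)$ are weakly contractible. The top arrow on the right is a weak equivalence since $\Map(X)\simeq\ast$ by Proposition \ref{mirror}. Both rows thus consist of weak equivalences.
\end{proof}

\begin{rmk}
Each hypothesis has been used exactly once. The bottom row needs only $O(1\,;\,o)\simeq\ast$. The top row involves only the operad $O_c$ under $As$ and needs only $O(0\,;\,c)\simeq O(1\,;\,c)\simeq\ast$; it is the theorem of Dwyer--Hess and Turchin in the form recalled in the introduction.
\end{rmk}

\end{document}
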